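\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\cond}[1]{\mathop{\rm cond}(#1)}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A simpler condition number analysis of the
Kantorovich-Test Subdivision algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article revisits the algorithm of Srijuntongsiri and Vavasis for
tracing the curve defined by $n$ real polynomial equations $f=0$ in $n+1$
unknowns. Their main theorem says that the algorithm never subdivides a
hypercube of radius less than $(c_0/\cond{f})^2$, where $c_0$ is an explicit
function of $n$ and the degrees. We give a short, self-contained proof that
rests on one elementary lemma about control points and has no case analysis.
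The proof also shows that the square can be removed. An example shows that the
resulting dependence on the condition number is optimal.
\end{abstract}

\section{Introduction}

We study the cost of computing the zero set of a polynomial map
$f:[0,1]^{n+1}\to\R^n$. For a nondegenerate instance this set is a curve; a
typical example is the intersection of two parametric surfaces in space. The
\emph{Kantorovich-Test Subdivision algorithm} (KTS) of Srijuntongsiri and
Vavasis \cite{sv} splits the domain into hypercubes until each of them is
either discarded by an exclusion test or handed to Newton's method by a test
based on Kantorovich's theorem. Their main result \cite[Theorem~7.3]{sv} is
that one of the two tests succeeds once the radius is below
$(c_0/\cond{f})^2$. The definitions are recalled in
Sections~\ref{sec:kanto}--\ref{sec:algo}.

The original proof is the only one we know of. It passes from control points
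to function values and back. The way back requires a bound on the control
points by $\theta$ times the largest function value, where $\theta$ depends on
the degrees. This bound is quoted from \cite{svbasis} for one variable and
extended by induction. It is used once to compare the computed Lipschitz
constant with the true one, and once more for the exclusion test. The proof
then separates two cases, one for each test, by comparing the residual with the
inverse square of the norm of the pseudo-inverse of the Jacobian, at a
specially chosen threshold.

Our contribution, in Section~\ref{sec:analysis}, is a proof that needs neither
the reverse bound, nor the true Lipschitz constant, nor the two cases. We
estimate control points directly and use the \emph{failure} of the exclusion
test as the hypothesis. If a hypercube of radius $r$ is not excluded, then the
linearization of $f$ at its center vanishes somewhere in the hypercube up to an
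error $O(r^2)$. For $r\le c/\cond{f}$ this makes the Newton step at most $4r$,
while the computed Lipschitz constant is at most $1/(16r)$. The product is at
most $1/4$, as the Kantorovich test demands. Here $c\ge c_0$, so we recover the
theorem of \cite{sv} with its constant and also obtain the tighter bound on $r$
asked for in \cite[Section~9]{sv}. Section~\ref{sec:example} shows that the
exponent of $\cond{f}$ cannot be improved further.

The tools are not new. We express control points through the blossom of
de~Casteljau and Ramshaw \cite{ramshaw}. The second-order accuracy of control
points under subdivision goes back to Cohen and Schumaker \cite{cohen} and
Dahmen \cite{dahmen}, and Prautzsch and Kobbelt \cite{prautzsch} derive it by
Taylor expansion. Part~(c) of our lemma is a form of this fact. Mourrain and
Pavone \cite{mourrain} obtain local quadratic convergence for a Bernstein
solver of square systems. The step from a small residual to a well-conditioned
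Jacobian is standard for condition numbers like that of Cucker et al.\
\cite{ckmw}; Tonelli-Cueto and Tsigaridas \cite{tt} call it the regularity
inequality. Finally, the choice of the tracing coordinate and the formula for
the inverse of the bordered Jacobian are taken from \cite{sv}. All the facts
that our proof uses are proved below.

We now fix the representation of the input. Put $N=n+1$ and $U=[0,1]^N$. All
vector and matrix norms are infinity norms, so the closed ball $\bar B(x,r)$ is
a hypercube; its interior is $B(x,r)$. Let $p$ be a polynomial map of degree at
most $m_j$ in $x_j$, and let $Y=\prod_j[\alpha_j,\beta_j]$ be a hypercube. The
\emph{control points of $p$ over $Y$} are the coefficients in
\begin{equation}\label{eq:bernstein}
p(x)=\sum_{i_1=0}^{m_1}\cdots\sum_{i_N=0}^{m_N} b_{i_1,\ldots,i_N}
\prod_{j=1}^N\binom{m_j}{i_j}(1-t_j)^{m_j-i_j}t_j^{i_j},
\end{equation}
where $x_j=(1-t_j)\alpha_j+t_j\beta_j$. We write $\norm{p}_Y$ for the largest
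of their norms. The derivative $\partial_jp$ is represented with $m_j$ lowered
by one (it is zero if $m_j=0$). The input $f\ne0$ is given by its control
points over $U$, and we set
\[
M=\norm{f}_U,\qquad d=\max_j m_j\ge1,\qquad s=m_1+\cdots+m_N\le Nd .
\]

\section{The theorem of Kantorovich}\label{sec:kanto}

The following theorem explains the quantities that KTS computes.

\begin{theorem}[Kantorovich; see \cite{deuflhard}]
Let $h$ be a differentiable map from an open convex set $D\subseteq\R^N$ to
$\R^N$, and let $J=h'(x^0)$ be invertible. Suppose that
$\norm{J^{-1}h(x^0)}\le\eta$, that $\omega>0$ is a Lipschitz constant of
$J^{-1}h'$ on $D$, and that $\eta\omega\le1/2$. Put
\begin{equation}\label{eq:rho}
\rho_\pm=\frac{1\pm\sqrt{1-2\eta\omega}}{\omega}.
\end{equation}
If $\bar B(x^0,\rho_-)\subseteq D$, then Newton's method started at $x^0$
converges to a zero of $h$ in that ball, and $h$ has no other zero in
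$D\cap B(x^0,\rho_+)$.
\end{theorem}

For $\omega=0$ we use the limiting values $\rho_-=\eta$ and $\rho_+=\infty$.
Our analysis needs only the inequalities $\rho_-\le2\eta$ and
$\rho_+\ge1/\omega$, which are immediate from \eqref{eq:rho}.

\section{The condition number}\label{sec:cond}

For an $n\times N$ matrix $A$ of rank $n$, let $A^\dagger=A^T(AA^T)^{-1}$, so
that $AA^\dagger=I$. The condition number introduced in \cite{sv} is
\begin{equation}\label{eq:cond}
\cond{f}=\max_{x\in U}\,
\min\left\{\frac{M}{\norm{f(x)}},\;M\norm{f'(x)^\dagger}\right\}.
\end{equation}
The first term is infinite if $f(x)=0$, and the second is infinite if $f'(x)$
has rank less than $n$.

\section{The Kantorovich-Test Subdivision algorithm}\label{sec:algo}

KTS applies two tests to a hypercube $X=\bar B(x^0,r)\subseteq U$, $r>0$. The
hypercube passes the \emph{exclusion test} if the origin is not a convex
combination of the control points of $f$ over $X$.

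For the other test, let $D=[-\frac12,\frac32]^N$. Given an index $i$ and a
number $k$ with $|k-x_i^0|\le r$, put $h(x)=(f(x),\,x_i-k)$ and $J=h'(x^0)$. If
$J$ is invertible, put
\begin{equation}\label{eq:test}
\eta=\norm{J^{-1}h(x^0)},\qquad
\hat\omega=N^2\max_{j,l}\norm{J^{-1}\partial_j\partial_lh}_D,
\end{equation}
and define $\rho_\pm$ by \eqref{eq:rho} with $\omega=\hat\omega$. This is the
computed Lipschitz constant of \cite[Section~6.1]{sv}. It is written there with
the factor $N^2/2$ because the last derivative is taken after $D$ has been
rescaled to $U$, which doubles it. Note that $J$ and $\hat\omega$ do not depend
on $k$.

The hypercube passes the \emph{Kantorovich test} if, for some $i$, the matrix
$J$ is invertible and
\[
\eta\hat\omega\le1/4,\qquad \bar B(x^0,\rho_-)\subseteq D
\qquad\mbox{whenever } |k-x_i^0|\le r .
\]
Its \emph{explored region} is then
\[
X_E=\{x\in D:|x_i-x_i^0|\le r\}\;\cap
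\bigcap_{|k-x_i^0|\le r}\left(\bar B(x^0,\rho_-)\cup B(x^0,\rho_+)\right).
\]

The algorithm starts from $U$. It splits a hypercube $X$ into $2^N$ equal parts
only if $X$ neither passes the exclusion test nor passes the Kantorovich test
with $X\subseteq X_E$. The steps that trace and join the curve segments play no
role here.

\section{Time complexity analysis}\label{sec:analysis}

We first recall how control points arise as values of a multiaffine map
\cite{ramshaw}. Replace each variable $x_j$ by a block of $m_j$ variables
$u_{j1},\ldots,u_{jm_j}$. Let $\tilde x$ be the point with $u_{ja}=x_j$ for all
$j$ and $a$, and for $Y=\prod_j[\alpha_j,\beta_j]$ let
$\tilde Y=\prod_j[\alpha_j,\beta_j]^{m_j}$. A \emph{blossom} of $p$ is a map
$P(u)$ that is affine in each variable, is symmetric within each block, and
satisfies $P(\tilde x)=p(x)$. To construct one, replace each power $x_j^i$ in
$p$ by the average of the products of $i$ distinct variables of block $j$.

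Expanding $P(\tilde x)$ in each of its arguments
$x_j=(1-t_j)\alpha_j+t_j\beta_j$ gives \eqref{eq:bernstein}, with
$b_{i_1,\ldots,i_N}$ the value of $P$ at any vertex of $\tilde Y$ that has
$i_j$ entries $\beta_j$ in block $j$. Thus \emph{the control points of $p$ over
$Y$ are the values of $P$ at the vertices of $\tilde Y$.}

\begin{lemma}\label{lem}
Let $X=\bar B(x^0,r)\subseteq U$ and $A=f'(x^0)$.
\begin{enumerate}
\item[(a)] $\norm{f(x^0)}\le M$ and $\norm{A}\le2sM$.
\item[(b)] $\norm{\partial_j\partial_lf}_D\le2^sd^2M$ for all $j,l$.
\item[(c)] If $X$ fails the exclusion test, then $f(x^0)=Ay+e$ for some $y$ and
$e$ with $\norm{y}\le r$ and $\norm{e}\le2s^2Mr^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be a blossom of $f$. It is bounded by $M$ at the vertices of
$\tilde U=[0,1]^s$, and hence on all of $\tilde U$. If an affine function of
one variable is bounded by $C$ on $[0,1]$, then its slope and its values on
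$[-\frac12,\frac32]$ are bounded by $2C$. So each variable that we
differentiate or extend costs a factor of $2$. The first and second partial
derivatives of $F$ are therefore bounded by $2M$ and $4M$ on $\tilde U$, and
the second partial derivatives are bounded by $2^sM$ on $\tilde D$. By the
chain rule and symmetry,
\begin{equation}\label{eq:chain}
\partial_jf(x)=m_j\frac{\partial F}{\partial u_{ja}}(\tilde x)
\qquad(1\le a\le m_j).
\end{equation}
This proves (a). It also shows that $m_j\,\partial F/\partial u_{ja}$ is a
blossom of $\partial_jf$ in the remaining variables. Repeating the step, a
nonzero $\partial_j\partial_lf$ has as a blossom a second partial derivative of
$F$ multiplied by at most $d^2$. This proves (b).

For (c), let $w$ be a vertex of $\tilde X$. Taylor's formula for $F$ at
$\tilde x^0$, together with \eqref{eq:chain}, gives
\[
F(w)=f(x^0)-Ay_w-e_w,\qquad \norm{e_w}\le\tfrac12\cdot4M(sr)^2 .
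\]
Here the $j$th entry of $y_w$ is the average of the numbers
$x_j^0-w_{ja}=\pm r$ (or $0$ if $m_j=0$), so $\norm{y_w}\le r$. By hypothesis
some convex combination of the control points $F(w)$ is zero. Take for $y$ and
$e$ the same combination of the $y_w$ and of the $e_w$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm}
Suppose $\cond{f}<\infty$, and let $X=\bar B(x^0,r)\subseteq U$ with
\[
0<r\le\frac{c}{\cond{f}},\qquad\mbox{where}\quad c=\frac{1}{32N^2d^2\,2^s}.
\]
Then $X$ passes the exclusion test, or $X$ passes the Kantorovich test and
$X\subseteq X_E$.
\end{theorem}

\begin{proof}
Write $\kappa=\cond{f}$ and $A=f'(x^0)$. By Lemma~\ref{lem}(a) and
$AA^\dagger=I$, both terms in \eqref{eq:cond} are at least $1/(2s)$ at $x^0$.
Since $c\le1/(64s^2)$, we have
\begin{equation}\label{eq:small}
\kappa\ge\frac1{2s},\qquad s^2\kappa r\le\frac1{64},\qquad sr\le\frac1{32}.
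\end{equation}

Suppose that $X$ fails the exclusion test, and write $f(x^0)=Ay+e$ as in
Lemma~\ref{lem}(c). Then $\norm{f(x^0)}\le2sMr(1+sr)<M/\kappa$ by
\eqref{eq:small}. The first term in \eqref{eq:cond} thus exceeds $\kappa$ at
$x^0$, so the second does not. That is, $A$ has rank $n$ and
$\norm{A^\dagger}\le\kappa/M$.

Choose a null vector $v$ of $A$ and an index $i$ with $v_i=\norm{v}=1$, and run
the Kantorovich test with this $i$, so that $Jq=(Aq,q_i)$. For any $z\in\R^n$
and $t\in\R$, the vector $q=A^\dagger z+(t-(A^\dagger z)_i)v$ solves
$Jq=(z,t)$. Hence $J$ is invertible and
\begin{equation}\label{eq:inverse}
\norm{J^{-1}(z,t)}\le\frac{2\kappa}{M}\norm{z}+|t| .
\end{equation}
Let $|k-x_i^0|\le r$. Since $h(x^0)=Jy+(e,\;x_i^0-k-y_i)$, inequalities
\eqref{eq:inverse} and \eqref{eq:small} give
\[
\eta\le r+4s^2\kappa r^2+2r\le4r .
\]
The control points of $J^{-1}\partial_j\partial_lh$ over $D$ are the vectors
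$J^{-1}(b,0)$, where $b$ runs over those of $\partial_j\partial_lf$. So
\eqref{eq:inverse} and Lemma~\ref{lem}(b) give
\[
\hat\omega\le2N^2d^2\,2^s\kappa=\frac{\kappa}{16c}\le\frac1{16r}.
\]
Therefore $\eta\hat\omega\le1/4$. Moreover $\rho_-\le2\eta\le8r\le1/4$, so
$\bar B(x^0,\rho_-)\subseteq D$ and the test is passed. Finally,
$\rho_+\ge1/\hat\omega>r$ for every $k$, so $X\subseteq X_E$.
\end{proof}

To recover the statement of \cite{sv}, it remains to compare the constants.

\begin{corollary}[{Srijuntongsiri and Vavasis \cite[Theorem~7.3]{sv}}]
\label{cor}
The conclusion of Theorem~\ref{thm} holds if $0<r<(c_0/\cond{f})^2$, where
\[
c_0=\frac1{64N^3\,\theta\,(1.5)^d\,d^2},\qquad
\theta=\prod_{j=1}^N\Biggl(\sum_{i=0}^{m_j}\,
\prod_{\substack{0\le i'\le m_j\\ i'\ne i}}
\frac{\max\{m_j-i',\,i'\}}{|i-i'|}\Biggr).
\]
\end{corollary}

\begin{proof}
In the innermost product, the factors with $i'>i$ are at least $1$, and those
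with $i'<i$ multiply to at least $\binom{m_j}{i}$. Hence $\theta\ge2^s$ and
$c_0\le c$. Since $c/\cond{f}\le2sc<1$ by the first inequality in
\eqref{eq:small}, we get $(c_0/\cond{f})^2\le c/\cond{f}$.
\end{proof}

The width of a hypercube is the radius of its parent. By Theorem~\ref{thm},
every hypercube examined by KTS thus has width greater than $c/\cond{f}$.
Summing over the levels of the subdivision shows that there are fewer than
$2(\cond{f}/c)^N$ of them.

\medskip\noindent
{\bf Remark 1.} The inclusion $X\subseteq X_E$ holds for whichever successful
index $i$ the algorithm selects. Indeed, the $i$th entry of $J^{-1}h(x^0)$ is
$x_i^0-k$, so $\eta\ge r$ when $k=x_i^0+r$. Passing the test therefore forces
\begin{equation}\label{eq:necessary}
r\hat\omega\le1/4,
\end{equation}
and then $\rho_+\ge4r$ for every $k$.

\medskip\noindent
{\bf Remark 2.} The proof in the arXiv version of \cite{sv} takes
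$4N(1.5)^dd^2M$ as a Lipschitz constant of $f'$ on $D$. This can be too small.
For $f=\frac13+(1-2x_1)^3(1-2x_2)^3$ it equals $324$, whereas
$\partial_1^2f(\frac32,\frac32)=384$. Corollary~\ref{cor} shows that the
theorem is nevertheless true as stated there.

\section{An example showing that the exponent is optimal}\label{sec:example}

For $0<\epsilon\le1$, consider
\[
f(x)=(x_1^2+\epsilon x_1,\;x_2,\ldots,x_n)
\]
with degrees $(2,1,\ldots,1)$. Here $M=1+\epsilon$, and
$\norm{f'(x)^\dagger}\le1/\epsilon$ on $U$ with equality at the zero $x=0$.
Hence $\cond{f}=(1+\epsilon)/\epsilon$, which is unbounded as $\epsilon\to0$.

The hypercube $X=[0,2r]^N$ has the control point $f(0)=0$, so it fails the
exclusion test. The matrix $J$ is invertible only for $i=N$, and then
$\hat\omega=2N^2/(2r+\epsilon)\ge8/(2r+\epsilon)$. By \eqref{eq:necessary}, the
Kantorovich test can succeed only if $30r\le\epsilon$, and
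$\epsilon\le2/\cond{f}$. So $X$ fails both tests whenever
\[
\frac1{15\cond{f}}<r\le\frac12 .
\]
For every $n$, the bound of Theorem~\ref{thm} is thus the best possible up to
the value of $c$.

\section{Conclusion and future directions}

A small hypercube that survives the exclusion test has a Newton step comparable
to its radius. This observation yields the main theorem of \cite{sv}, and the
optimal power of the condition number, from one lemma about control points. Two
questions remain.
\begin{itemize}
\item \textbf{The number of hypercubes.} Our count, like the one in \cite{sv},
allows every hypercube on every level to be split. A count that uses the
one-dimensionality of the zero set may be much smaller.
\item \textbf{The test domain.} The factor $2^s$ in $c$ comes only from
Lemma~\ref{lem}(b), that is, from the fixed domain $D$. Since $\rho_-\le8r$ in
our proof, a domain that shrinks with $r$ is a natural alternative, and its
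effect in practice would be worth measuring.
\end{itemize}

\end{document}
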